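\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xD}{\mathcal{D}}

\begin{document}

\title{Elementary Proofs of the Evasion Criteria\\ for Mobile Sensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an intruder tries to stay clear of finitely many moving balls in a fenced domain. Adams and Carlsson prove that success forces a full-length interval in a zigzag barcode, and that for a connected planar network the alpha complexes and cyclic orderings decide whether success is possible. We give elementary proofs of both theorems. For the first, one explicit map splits the fence off the zigzag module. For the second, one convex minimization turns a path avoiding the alpha complex into a path avoiding the balls, so that only the faces of a plane graph remain to be followed. Neither proof uses the nerve lemma, Alexander duality, or a Reeb graph.
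\end{abstract}

\section{Introduction}

A sensor network without coordinates must infer what it covers from the way its sensors overlap. When the sensors move, the natural question is whether an intruder can remain uncovered for the whole of a time interval. This evasion problem was posed by de~Silva and Ghrist \cite{dSG}. Adams and Carlsson \cite{AC} show by example that overlap data cannot settle it, and they prove two theorems: a necessary condition in every dimension, and an exact criterion for planar sensors with stronger capabilities.

Both of their proofs study how the components of the uncovered region evolve. That region has a curved boundary and is not what the sensors measure, so the work lies in relating it to the complexes that they do measure. We prove both theorems at full strength without determining its components at any time. We use only basic homology, winding numbers, the definition of a barcode, and the description of the faces of a connected plane graph.

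Section~\ref{S:problem} fixes notation, and Section~\ref{S:earlier} states the two theorems and reviews the known arguments. The necessary condition is proved in Section~\ref{S:split}. In Section~\ref{S:alpha} we replace the balls by the alpha complex, and in Section~\ref{S:cycles} we deduce the planar criterion. Section~\ref{S:end} concludes.

\section{The Evasion Problem}\label{S:problem}

We work in the model of \cite{AC}. The domain $\xD\subset\R^d$, with $d\ge2$, is homeomorphic to a closed $d$-ball, and time runs through $I=[0,1]$. There are finitely many sensors. Each is a continuous path $v\colon I\to\xD$, and no two collide. Put
\[
B_v(t)=\{x\in\xD : \|x-v(t)\|\le1\},\qquad X(t)=\bigcup_v B_v(t).
\]
Some sensors form the \emph{fence}: they stand still, and their balls cover $\partial\xD$. We will not need the further assumption of \cite{AC} that the union of these balls is homotopy equivalent to $\partial\xD$.

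\begin{definition}
A continuous map $s\colon I\to\xD$ is an \emph{evasion path} if $s(t)\notin X(t)$ for every $t$.
\end{definition}

The \emph{cell} $R_v(t)$ consists of the points of $B_v(t)$ having $v(t)$ as a nearest sensor, so the cells cover $X(t)$. The \emph{\v Cech complex} $C(t)$ is the nerve of the balls, the \emph{fence complex} $F$ is the nerve of the fence balls, and the \emph{alpha complex} $A(t)$ is the nerve of the cells. By compactness of $\xD$, a given simplex belongs to $C(t)$, or to $A(t)$, for a closed set of times. Let $\pi_t\colon C(t)\to\R^d$ be the map that is affine on simplices and sends $v$ to $v(t)$, and let
\[
P(t)=\pi_t(A(t))
\]
be the alpha complex drawn at the positions of the sensors.

\section{Work of Adams and Carlsson}\label{S:earlier}

Suppose first that $C(t)$ changes only at times $t_1,\dots,t_n$, and choose
$0=s_0<t_1<s_1<\dots<t_n<s_n=1$. The \emph{stacked \v Cech complex}, assembled from prisms in \cite{AC}, is the space
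\[
SC=\{(q,t) : q\in C(t)\}\subset\Delta\times I,
\]
where $\Delta$ is the full simplex on the sensors. Write $SC_J$ for its part over $J\subset I$. Homology with coefficients in a field $k$ gives the zigzag module
\begin{equation}\label{E:zigzag}
H_{d-1}(SC_{s_0})\to H_{d-1}(SC_{[s_0,s_1]})\leftarrow H_{d-1}(SC_{s_1})\to\dots\leftarrow H_{d-1}(SC_{s_n}).
\end{equation}
Such a module is a direct sum of interval modules, unique up to isomorphism and order, and its barcode lists them \cite{CdS}. Thus the barcode contains $[1,2n+1]$ exactly when $k\to k\leftarrow\dots\leftarrow k$, with identity maps, is a direct summand.

\begin{theorem}[Theorem~2 of \cite{AC}]\label{T:zigzag}
The barcode of \eqref{E:zigzag} contains $[1,2n+1]$ whenever an evasion path exists.
\end{theorem}

For the second theorem let $d=2$, and let $0<t_1<\dots<t_n<1$ instead be the times when $A(t)$ changes. The standing assumptions of \cite{AC} are as follows. The cells are convex, as is automatic for convex $\xD$. Away from the times $t_i$ the map $\pi_t$ embeds $A(t)$ in the plane, by general position. At each $t_i$ exactly one change occurs: an edge, a triangle, or a triangle together with a free edge appears or disappears, or two adjacent triangles undergo a Delaunay flip.

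\begin{theorem}[Theorem~3 of \cite{AC}]\label{T:planar}
If every $X(t)$ is connected, then the alpha complexes, together with the clockwise ordering of the neighbors of each vertex, determine whether an evasion path exists.
\end{theorem}

The proof of Theorem~\ref{T:zigzag} in \cite{AC} splits an interval off the zero-dimensional homology of the uncovered region. It carries this interval to $SC$ by parametrized Alexander duality, which rests on the Diamond Principle and on a comparison of homology and cohomology barcodes, and then by a natural form of the nerve lemma. See \cite[Section~10.3]{Curry} for a treatment of long intervals by cosheaves. We keep the idea of a splitting but perform it on $SC$ itself. Its input is an idea of de~Silva and Ghrist \cite{dSG}: the complex, drawn in space, misses the intruder, while the fence wraps around the intruder.

The proof of Theorem~\ref{T:planar} in \cite{AC} recovers the Reeb graph of the uncovered region from boundary cycles, and updates labels on these cycles in four cases. It is brief because it takes as evident that the cycles correspond bijectively to the uncovered components, compatibly with time. We borrow the cycles and the labels, but we need neither this correspondence nor the cases. An implementation without cases appears in \cite{AGMOW}, where it is based on the theorem of \cite{AC}. The exact criteria of \cite{GK,CF,CFM} apply in higher dimensions. They take different input, and use duality together with sheaves, Morse theory, or homotopy limits.

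\section{Splitting the Zigzag Module}\label{S:split}

The following lemma concerns a single time and serves for both theorems.

\begin{lemma}\label{L:fence}
Let $y\in\xD\setminus X(t)$, and let $K$ be $C(t)$, $F$, or $A(t)$. Then $\pi_t-y$ maps $K$ into $\R^d\setminus\{0\}$, and it maps $H_{d-1}(K)$ onto $H_{d-1}(\R^d\setminus\{0\})=k$.
\end{lemma}

\begin{proof}
For $x\neq y$, the points strictly closer to $x$ than to $y$ form a half-space $H_x$, which contains $x$ and omits $y$. If the balls of a simplex $\sigma$ share a point $x$, then their centers lie in $H_x$, and hence so does $\pi_t(\sigma)$. This proves the first claim.

The complex $K$ is the nerve of compact sets $E_v\subset B_v(t)$ that cover $\partial\xD$. Take $\delta>0$ so small that their open $\delta$-neighborhoods have the same nerve and that every sensor is farther than $1+\delta$ from $y$. A partition of unity $(\lambda_v)$ on $\partial\xD$ subordinate to these neighborhoods gives the barycentric coordinates of a map $h\colon\partial\xD\to K$. If $\lambda_v(x)>0$ then $v(t)\in H_x$, so the segment from $x$ to $\pi_t h(x)$ misses $y$. Hence $\pi_t h$ is homotopic to the inclusion $\partial\xD\hookrightarrow\R^d\setminus\{y\}$. Since $y$ is interior to the ball $\xD$, this inclusion is an isomorphism on $H_{d-1}$ by excision.
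\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zigzag}]
Let $s$ be an evasion path. By Lemma~\ref{L:fence} we have a continuous map
\[
g\colon SC\to\R^d\setminus\{0\},\qquad g(q,t)=\pi_t(q)-s(t),
\]
and a class $\alpha\in H_{d-1}(F)$ that $g(\,\cdot\,,0)$ sends to $1\in k$. For each point or interval $J$ occurring in \eqref{E:zigzag}, consider
\[
k\xrightarrow{\,1\mapsto\alpha\,}H_{d-1}(F)\cong H_{d-1}(F\times J)\longrightarrow H_{d-1}(SC_J)\xrightarrow{\ g_*\ }k.
\]
The composite is the identity, because the maps $g(\,\cdot\,,t)|_F$ are homotopic to one another. All of these maps commute with the arrows of \eqref{E:zigzag}. So the full-length interval module is a direct summand, with complement $\ker g_*$.
\end{proof}

\section{Evading the Alpha Complex}\label{S:alpha}

By Lemma~\ref{L:fence}, an evasion path avoids $P(t)$. We now go in the other direction. The minimizer used below is a rescaled proximal map in the sense of Moreau \cite{Moreau}. Equation~\eqref{E:mixed} is an instance of Minty's parametrization of a monotone relation \cite{Minty}, and it describes Edelsbrunner's mixed complex \cite{Ede99}. For immobile balls, the comparison with the alpha complex goes back to \cite{Ede95}. We assume no result from these papers.

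\begin{lemma}\label{L:push}
Let $d=2$ and let the cells $R_v(1)$ be convex. Suppose $z\colon I\to\R^2$ is continuous, $z(t)\notin P(t)$ for all $t$, and some closed edge path of $A(1)$ has nonzero winding number about $z(1)$. Then an evasion path exists.
\end{lemma}

\begin{proof}
The set $\bigcup_t P(t)\times\{t\}$ is compact, so for some $\epsilon\in(0,1)$ the distance from $z(t)$ to $P(t)$ always exceeds $\epsilon$. Let $s(t)$ be the point $y\in\R^2$ that minimizes
\[
Q_t(y)=\max_v\Bigl(\|y-z(t)\|^2-(1-\epsilon)\|y-v(t)\|^2\Bigr).
\]
This function is $\epsilon\|y\|^2$ plus a maximum of affine functions whose coefficients are continuous in $t$. So the minimizer exists, is unique, and is bounded in $t$. It is continuous, since any limit point of $s(t')$ as $t'\to t$ minimizes $Q_t$.

\emph{The path $s$ is uncovered.} Let $N_t(y)$ be the convex hull of the sensors nearest to $y$ at time $t$. These sensors are the ones attaining the maximum in $Q_t(y)$, and the corresponding terms have gradients $2(\epsilon y+(1-\epsilon)v(t)-z(t))$. At the minimizer some convex combination of these gradients vanishes, for otherwise one direction would decrease all of these terms. Therefore
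\begin{equation}\label{E:mixed}
z(t)=\epsilon s(t)+(1-\epsilon)a\qquad\text{for some }a\in N_t(s(t)).
\end{equation}
If $s(t)$ were in $X(t)$, we would have $a\in P(t)$ and $\|z(t)-a\|=\epsilon\|s(t)-a\|\le\epsilon$, contrary to the choice of $\epsilon$.

\emph{The path $s$ is inside the fence.} Since $s$ never meets $\partial\xD$, it is enough to show $s(1)\in\xD$. Fix $t=1$ and drop it from the notation. Let $v_0,\dots,v_m=v_0$ be the given edge path, and choose $p_j\in R_{v_{j-1}}\cap R_{v_j}$, with indices modulo $m$. Move two points $b$ and $x$ in turns: $b$ goes straight from $v_{j-1}$ to $v_j$ while $x=p_j$, and then $x$ goes straight from $p_j$ to $p_{j+1}$, within $R_{v_j}$, while $b=v_j$. Throughout, $x\in X$ and $b\in N(x)$. Put $c=\epsilon x+(1-\epsilon)b$.

If the sensors $u$ and $v$ are nearest to $x$ and $s$ respectively, then
$\|x-u\|^2+\|s-v\|^2\le\|x-v\|^2+\|s-u\|^2$, that is, $\langle x-s,u-v\rangle\ge0$. Averaging gives $\langle x-s,b-a\rangle\ge0$. With \eqref{E:mixed} we obtain
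\[
\langle x-s,\,c-z\rangle\ge\epsilon\|x-s\|^2>0,\qquad\text{while}\qquad\|c-b\|\le\epsilon<\|b-z\|.
\]
So straight-line homotopies in $\R^2\setminus\{0\}$ join the loop $x-s$ to $c-z$, and $c-z$ to $b-z$. Hence $x$ has nonzero winding number about $s$. As $x$ lies in the contractible set $\xD$, this forces $s\in\xD$.
\end{proof}

\section{Tracking Boundary Cycles}\label{S:cycles}

What remains is a question about a moving plane graph. Follow a directed edge $uv$ by $vw$, where $w$ is the neighbor of $v$ that comes next clockwise after $u$. The orbits of this rule are the \emph{boundary cycles}. We use two standard facts about a connected plane graph with at least one edge; see \cite{MT} for background. The directed edges having a given face on their left form exactly one boundary cycle. If the face is bounded, this cycle winds once around each of its points.

\begin{lemma}\label{L:faces}
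Let a connected graph with at least one edge move continuously through straight-line plane embeddings during a closed time interval. Its boundary cycles are then constant; write $\gamma(t)$ for the face of the cycle $\gamma$ at time $t$. A continuously moving point that avoids the graph stays in $\gamma(t)$ for a single $\gamma$. Conversely, such a point can travel from any position in the initial face of $\gamma$ to any position in its final face.
\end{lemma}

\begin{proof}
Edges at a vertex never overlap, so the cyclic orderings are constant. From a point off the graph, draw a ray that meets an edge but no vertex. The first edge it meets, and the side from which it does so, identify the face, and they are unchanged when the point and the time are perturbed. So the disjoint sets $\{(z,t):z\in\gamma(t)\}$ are open, and a moving point stays in one of them.

By openness and compactness, we can cut time into finitely many closed intervals, on each of which some fixed point lies in $\gamma(t)$. At each cut time $\tau$, join the two consecutive points by an arc in $\gamma(\tau)$, and attach the prescribed endpoints in the same way. Each arc is compact, so it lies in $\gamma(t)$ for all $t$ near $\tau$. Run along it during that short time, and stand still otherwise.
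\end{proof}

Now assume the hypotheses of Theorem~\ref{T:planar}. Put $t_0=0$ and $t_{n+1}=1$, and let $A_i$ be the alpha complex for $t_i<t<t_{i+1}$. Call a boundary cycle of $A_i$ \emph{filled} if it has length three and its vertices span a triangle of $A_i$. Mark cycles by the following rule.
\begin{quote}
Every unfilled cycle of $A_0$ is marked. For $i\ge1$, an unfilled cycle of $A_i$ is marked if it shares a directed edge with a marked cycle of $A_{i-1}$.
\end{quote}
The rule uses only the complexes and the cyclic orderings, so the next statement proves Theorem~\ref{T:planar}.

\begin{theorem}\label{T:rule}
An evasion path exists if and only if at least two cycles of $A_n$ are marked.
\end{theorem}

\begin{proof}
For $t\in[t_i,t_{i+1}]$ we have $A_i\subset A(t)$; put $P_i(t)=\pi_t(A_i)$. The complex $A_i$ is connected because $X(t)$ is, and it stays embedded at both ends of this interval. Indeed, each edge or triangle is inscribed in a circle with no sensor inside, so it is nondegenerate and contains no sensor besides its vertices, and a transverse crossing of edges would persist to nearby times. The faces of its 1-skeleton are therefore the open triangles of $A_i$ and the components of $\R^2\setminus P_i(t)$.

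From the list of allowed changes we retain only two properties.
\begin{enumerate}
\item[(i)] The sets $P_{i-1}(t_i)$ and $P_i(t_i)$ are nested, and the larger one is $P(t_i)$. (At a flip they are equal, since both pairs of triangles cover the same quadrilateral.)
\item[(ii)] Each of $A_{i-1}$ and $A_i$ has at most one edge that the other lacks.
\end{enumerate}

Suppose two cycles of $A_n$ are marked. One of them, $\gamma_n$, has a bounded face at time $1$. Trace its mark back through unfilled cycles $\gamma_{n-1},\dots,\gamma_0$. At time $t_i$, a point just left of the midpoint of a directed edge shared by $\gamma_{i-1}$ and $\gamma_i$ lies in both of their faces. Lemma~\ref{L:faces} joins these points into a path $z$ with $z(t)\in\gamma_i(t)$ on each $[t_i,t_{i+1}]$. By (i) this path avoids $P(t)$ at all times, and $\gamma_n$ winds once around $z(1)$. Lemma~\ref{L:push} gives an evasion path.

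Conversely, let $s$ be an evasion path. By Lemma~\ref{L:fence}, $s(t)$ lies in a bounded component of $\R^2\setminus P(t)$, since otherwise moving it far away would make $\pi_t-s(t)$ null-homotopic on $A(t)$. In particular no $A_i$ is a single simplex. So every boundary cycle uses at least two different edges, and the faces of the filled cycles are exactly the open triangles.

Let $z$ be any path avoiding $P(t)$ at all times. By Lemma~\ref{L:faces}, on $[t_i,t_{i+1}]$ it stays in the face of one unfilled cycle $\gamma_i$. The faces $\gamma_{i-1}(t_i)$ and $\gamma_i(t_i)$ both contain $z(t_i)$, so by (i) one contains the other. By (ii), the cycle of the smaller face has a directed edge $e$ present in both complexes. Points just left of the midpoint of $e$ lie in both faces, so $e$ belongs to both cycles. By induction $\gamma_n$ is marked. Taking $z=s$ marks the cycle of a bounded face, and taking for $z$ a distant fixed point marks the cycle of the unbounded face.
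\end{proof}

\begin{remark}
The procedure in \cite{AC} starts by discarding the cycle outside the fence. Asking for two marked cycles removes the need to know which cycle this is.
\end{remark}

\section{Conclusions}\label{S:end}

Each theorem comes from one explicit map. Subtracting the intruder's position splits the fence class off the zigzag module. Minimizing $Q_t$ moves a point that avoids the alpha complex to a point that avoids the balls, continuously through every change of the complex.

The construction of the uncovered path in Lemma~\ref{L:push} works in every dimension and needs no general position, so it may be useful for describing whole spaces of evasion paths. It does depend on nearest sensors, and so it leaves untouched the question from \cite{AC} of whether \v Cech complexes can replace alpha complexes in Theorem~\ref{T:planar}.

\end{document}
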